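\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\MSEP}{\mathrm{MSEP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{\textbf{\large Sharp Limits on the Efficiency of Linear Prediction\\ under Log-Concave Random Effects}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

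\begin{abstract}
The best linear unbiased predictor (BLUP) of a random effect has the same mean squared error for every distribution with a given variance, but a nonlinear predictor can do better when that distribution is not normal. We determine how much better over the class of log-concave distributions. With normal errors, we prove that at every signal-to-noise ratio the one-sided exponential is, up to shift and reflection, the unique log-concave law of given variance with the smallest Bayes risk. The worst-case efficiency of the BLUP is therefore an explicit constant, which we prove is at least $3/4$ and which is numerically $0.793$. The same theorem shows that the exponential law minimizes entropy along the entire heat flow. For general responses and designs, we prove a van Trees inequality in which standard deviations replace the Fisher information of the prior. When the errors too are only assumed log-concave, this inequality is exact in the one-way model: the smallest possible risk comes from adding reciprocal standard deviations where normal theory adds reciprocal variances.

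\medskip\noindent
{\it Keywords:} Bayesian Cram\'er--Rao bound, Best linear unbiased predictor, Minimum mean squared error, Stein kernel, Stochastic localization.
\end{abstract}

\section{Introduction}

Predicting an unobserved effect from noisy measurements of it is a basic task in mixed models, small area estimation and signal processing. The usual tool is the best linear unbiased predictor (BLUP; Robinson, 1991). It depends only on two moments and is the conditional mean when all distributions are normal. Otherwise it is usually suboptimal, and it is natural to ask how large the loss can be.

The statistical literature answers this question one distribution at a time, and the answers differ. McCulloch and Neuhaus (2011a,b) reported that prediction error is usually only modestly affected by the assumed shape, while Agresti et al.\ (2004) found large losses for widely separated mixtures. A guarantee that holds over a nonparametric class requires a lower bound on the Bayes risk in terms of the variance alone. The upper bound is classical: in normal noise, the normal law is the hardest to predict (Guo et al., 2011). The opposite extremal problem, of finding the law that is easiest to predict, is degenerate without a shape constraint. To our knowledge it has remained unsolved for the most widely used such constraint, log-concavity.

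Several lower bounds are available. The van Trees inequality (Gill and Levit, 1995) involves the Fisher information of the prior, which is infinite for the uniform and exponential laws. The bounds of Ben-Haim and Eldar (2009) and Zieder et al.\ (2022) must be evaluated separately for each prior. Closest to our work, Aras et al.\ (2019) bounded the mutual information under a log-concave prior in any dimension. For a scalar prior with variance $\sigma^2$ and data with expected Fisher information $J\ge\sigma^{-2}$, their Theorem~2 and the entropy inequality quoted below give a risk of at least $1/(2\pi eJ)\approx0.06/J$. The work of Guan (2024) on the slicing problem gives dimension-free bounds with unspecified constants. A sharp result is known in the limit of vanishing noise. Melbourne et al.\ (2023) proved that the exponential law has the least entropy among log-concave laws of given variance, and OpenAI (2026) extended this to all dimensions. That inequality controls the Bayes risk only after integration over all noise levels.

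In this paper we solve the scalar extremal problem at each noise level, and then treat general responses and designs. There are three conclusions. First, with normal errors the exponential law is the unique extremal distribution, so the BLUP is never less than about $79\%$ efficient. Second, a Bayesian Cram\'er--Rao inequality holds with the prior information replaced by the reciprocal prior variance, at the cost of a factor $3/4$. A version for expected information raises the constant $0.06$ above to at least $1/6$, and to $1-o(1)$ as $J\sigma^2\to\infty$. Third, if the $n$ errors in a cluster are also only assumed log-concave, the worst-case efficiency is exactly $1/(n+1)$. Thus a skewed log-concave random effect costs little, whereas sharp edges in the error distribution can cost a great deal.

Section~\ref{sec:model} defines efficiency and explains the role of log-concavity. Section~\ref{sec:normal} treats normal errors, and Section~\ref{sec:general} treats general responses and designs. Section~\ref{sec:disc} describes what remains open. The proofs of both theorems are in Supplementary Material S1.

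\section{Mixed models and prediction efficiency}\label{sec:model}

Consider one cluster of a linear mixed model, and suppose that the fixed effects and variances are known. After subtracting the fixed effects, we observe
\begin{equation}\label{eq:lmm}
y_j=z_jU+\epsilon_j,\qquad j=1,\dots,n,
\end{equation}
where $U,\epsilon_1,\dots,\epsilon_n$ are independent with mean zero, $\Var(U)=\sigma^2$ and $\Var(\epsilon_j)=\sigma_\epsilon^2$. Put $t=\sum_jz_j^2/\sigma_\epsilon^2$, and call $\gamma=\sigma^2t>0$ the signal-to-noise ratio. Throughout, $Z$ is standard normal with density $\phi$ and distribution function $\Phi$, and $\xi,\xi_1,\xi_2,\dots$ are independent exponential variables with mean one.

\subsection{Best and best linear predictors}

The mean squared error of prediction (MSEP) of the BLUP is $\sigma^2/(1+\gamma)$, whatever the distributions. The best predictor (BP) is $\E(U\mid\by)$, and its MSEP is the Bayes risk $\E\Var(U\mid\by)$. We define
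\[
\Eff=\MSEP(\mathrm{BP})/\MSEP(\mathrm{BLUP})\in[0,1].
\]
With normal errors the data reduce by sufficiency to $U+t^{-1/2}Z$, so the posterior variance is
\[
V_t(U)=\Var(U\mid U+t^{-1/2}Z).
\]

\subsection{Log-concave distributions}

A random variable is log-concave if it has density $e^{-W}$ for a convex $W:\R\to(-\infty,\infty]$. Examples are the normal, logistic, Laplace, Gumbel and uniform laws, and gamma laws with shape at least one.

Symmetry and unimodality would not be enough for our purposes. Let $U$ have the law $(1-\eta)\mathcal N(0,\eta)+\eta\mathcal N(0,v_\eta)$, with $v_\eta$ chosen to make the variance one. Put $Y=U+t^{-1/2}Z$, and predict $U$ by $Y1\{|Y|>\eta^{-1/4}\}$. The wide component contributes at most $2\eta(t^{-1}+\eta^{-1/2})$ to the MSEP, and the narrow one contributes $\eta+o(1)$ at most. Hence $\Eff\to0$ as $\eta\to0$, for every fixed $t$.

\section{Log-concave random effects with normal errors}\label{sec:normal}

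Our main result compares the whole distribution of the posterior variance with its distribution under an exponential random effect. Define
\begin{equation}\label{eq:M}
M(\gamma)=\frac1\gamma\Big\{1-\gamma^{-1/2}\,\E\,m(Z-\gamma^{-1/2})\Big\},\qquad m(z)=z+\frac{\phi(z)}{\Phi(z)} .
\end{equation}
We show in Section~\ref{sec:formula} that $M(\gamma)=\E V_\gamma(\xi)$.

\begin{thm}\label{thm:main}
Let $U$ be log-concave with standard deviation $\sigma$, and let $t>0$. For every continuous, nondecreasing, concave function $\psi:[0,\infty)\to\R$,
\[
\E\,\psi\{V_t(U)\}\ \ge\ \E\,\psi\{V_t(\sigma\xi)\}.
\]
In particular,
\begin{equation}\label{eq:main}
\E V_t(U)\ \ge\ \sigma^2M(\sigma^2t).
\end{equation}
Equality holds in \eqref{eq:main} if and only if $U$ has the law of $b+\sigma\xi$ or $b-\sigma\xi$ for a constant $b$.
\end{thm}

The proof, in Section~\ref{sec:proof1}, reveals the data continuously in $t$, as in the stochastic localization of Eldan (2013) and the sequential estimation problem of Ekstr\"om et al.\ (2022). The posterior variance then has a drift that does not depend on the prior, and its volatility is the third central moment of the posterior. We show that the exponential prior has the largest possible volatility at every time and every value of the variance. Since the drift is concave, more volatility means a smaller expected variance. This last step adapts the comparison arguments of Hajek (1985), El Karoui et al.\ (1998) and Hobson (1998).

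\subsection{Efficiency of the BLUP}

\begin{cor}\label{cor:eff}
In model \eqref{eq:lmm} with normal errors, the minimum of $\Eff$ over all log-concave random effects distributions is $e(\gamma)=(1+\gamma)M(\gamma)$. Moreover,
\begin{equation}\label{eq:eff}
e(\gamma)\ \ge\ \frac{4(1+\gamma)}{(1+\sqrt{1+4\gamma})^2}\ \ge\ \frac34 .
\end{equation}
\end{cor}

The first statement is Theorem~\ref{thm:main}, and \eqref{eq:eff} is the case $J=t$ of \eqref{eq:scalar} below. The middle term of \eqref{eq:eff} tends to one as $\gamma\to0$ or $\gamma\to\infty$. The worst efficiency over all cluster sizes, variances and log-concave shapes is therefore the attained minimum $e_*=\min_\gamma e(\gamma)$. Numerical quadrature gives $e_*\approx0.793$ at $\gamma\approx2.7$; see Table~\ref{tab}. These decimals are not used in any proof.

\begin{table}[h]
\centering
\caption{Worst-case efficiency of the BLUP with normal errors, evaluated by quadrature, and the closed-form bound in \eqref{eq:eff}.}\label{tab}
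\begin{tabular}{lcccccc}
\toprule
$\gamma$ & 0.25 & 1 & 2.73 & 4 & 16 & 100\\
\midrule
$e(\gamma)$ & 0.934 & 0.824 & 0.793 & 0.797 & 0.848 & 0.923\\
Closed-form bound & 0.858 & 0.764 & 0.753 & 0.762 & 0.828 & 0.914\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Entropy and Fisher information}

Write $\mathcal H$ for differential entropy and $\mathcal I$ for Fisher information about location. For $U$ with finite variance, the identities of Guo et al.\ (2005) and Brown (1971) state that
\[
\mathcal H(U+t^{-1/2}Z)=\frac12\log\frac{2\pi e}{t}+\frac12\int_0^t\E V_r(U)\,\dd r,
\qquad
\mathcal I(U+t^{-1/2}Z)=t-t^2\,\E V_t(U).
\]
Inserting \eqref{eq:main} gives the following.

\begin{cor}\label{cor:ent}
If $U$ is log-concave with standard deviation $\sigma$, then for every $\alpha>0$,
\[
\mathcal H(U+\alpha Z)\ge\mathcal H(\sigma\xi+\alpha Z),\qquad
\mathcal I(U+\alpha Z)\le\mathcal I(\sigma\xi+\alpha Z).
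\]
Both inequalities are strict unless $U$ is a shifted or reflected exponential variable.
\end{cor}

Letting $\alpha\to0$ gives $\mathcal H(U)\ge1+\log\sigma$, the theorem of Melbourne et al.\ (2023). Their result is thus the endpoint of a comparison that holds along the whole heat flow, and our proof does not use it.

\section{General responses and designs}\label{sec:general}

Let $\bX=(X_1,\dots,X_N)^\top$ have independent log-concave coordinates with standard deviations $\sigma_1,\dots,\sigma_N$. The coordinates may be random effects or errors. We observe a linear statistic $\bA\bX$ and further data $\by$ with conditional density $p(\by\mid\bx)$. Either part may be absent.

Fix a vector $\bv\neq\mathbf 0$ with $\bA\bv=\mathbf 0$. Assume that $h\mapsto p^{1/2}(\cdot\mid\bx+h\bv)$ is locally absolutely continuous as a map into $L^2$, for each $\bx$. The Fisher information in direction $\bv$ is then $I(\bx)=4\|\partial_\bv p^{1/2}(\cdot\mid\bx)\|_2^2$, defined almost everywhere. Put
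\[
\Lambda=\sum_{k=1}^N|v_k|/\sigma_k .
\]

\begin{thm}\label{thm:crb}
Let $\hat w=\hat w(\bA\bX,\by)$ be any predictor of $\bc^\top\bX$.
\begin{enumerate}
\item[(a)] If $I(\bX)\le J$ almost surely, then
\[
\E(\hat w-\bc^\top\bX)^2\ \ge\ \frac{4(\bc^\top\bv)^2}{\big(\Lambda+\sqrt{\Lambda^2+4J}\big)^2}\ \ge\ \frac34\,\frac{(\bc^\top\bv)^2}{\Lambda^2+J}.
\]
\item[(b)] If $\E I(\bX)\le J$, then
\[
\E(\hat w-\bc^\top\bX)^2\ \ge\ \frac{(\bc^\top\bv)^2}{(\sqrt J+\Lambda)(\sqrt J+2\Lambda)} .
\]
\item[(c)] Suppose that there are no data $\by$, that $\bv$ spans the kernel of $\bA$, and that $X_k=b_k+\operatorname{sign}(v_k)\sigma_k\xi_k$ whenever $v_k\ne0$. Then the BP attains the first bound in (a) with $J=0$.
\end{enumerate}
\end{thm}

The proof, in Section~\ref{sec:proof2}, starts from the weighted van Trees argument of Bobrovsky et al.\ (1987) and Gill and Levit (1995). The new ingredient is the weight. It is a function of the minimum of the rescaled Stein kernels of the $X_k$, each of which we compare with an exponential variable.

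\subsection{Generalized linear mixed models}

Take $N=1$ and no linear statistic. If the Fisher information about a log-concave random effect is at most $J$, every predictor satisfies
\begin{equation}\label{eq:scalar}
\MSEP\ \ge\ \frac{4\sigma^2}{(1+\sqrt{1+4J\sigma^2})^2}\ \ge\ \frac34\,\frac{1}{\sigma^{-2}+J}.
\end{equation}
For a logistic random intercept model with $n$ binary responses, we may take $J=n/4$. This gives $\MSEP\ge4\sigma^2/(1+\sqrt{1+n\sigma^2})^2$ for all covariate values. Part (b) covers unbounded information, as in Poisson models. It gives at least $1/(6J)$ when $J\sigma^2\ge1$. It is asymptotic to $1/J$ as $J\sigma^2\to\infty$, and the normal model shows that this leading constant is optimal.

\subsection{Several random effects}

Let $\by=\bZ\bu+\boldsymbol\epsilon$, where the errors are independent $\mathcal N(0,\sigma_\epsilon^2)$ and $\bu$ has $q$ independent log-concave coordinates with covariance matrix $\boldsymbol\Sigma$. The design may be crossed. Put $\bP=\boldsymbol\Sigma^{-1}+\sigma_\epsilon^{-2}\bZ^\top\bZ$ and $\bv=\bP^{-1}\bc$.

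The BLUP of $\bc^\top\bu$ has MSEP equal to $\bc^\top\bv=\bv^\top\bP\bv$. Here $J=\sigma_\epsilon^{-2}\|\bZ\bv\|^2$, and the Cauchy--Schwarz inequality gives $\Lambda^2+J\le q\,\bv^\top\bP\bv$. Part (a) therefore yields
\[
\Eff\ge\frac{3}{4q}\qquad\text{for every design and every }\bc\ne\mathbf 0 .
\]
The order $1/q$ cannot be improved. Take centred standard exponential effects, $\bc=(1,\dots,1)^\top$, and a matrix $\bZ$ whose kernel is spanned by $\bc$. As $\sigma_\epsilon\to0$, the two MSEPs converge to their noiseless values, so $\Eff\to1/q$ by part (c).

\subsection{Log-concave errors}

Now let all random effects and errors be independent and log-concave, and collect them in $\bX$, so that the data are $\bA\bX$. Maximizing part (a) over $\bv$ and using the duality of $\ell_1$ and $\ell_\infty$ gives
\[
\MSEP(\mathrm{BP})\ge\min_\bw\max_k\,\sigma_k^2(\bc-\bA^\top\bw)_k^2,
\qquad
\MSEP(\mathrm{BLUP})=\min_\bw\sum_k\sigma_k^2(\bc-\bA^\top\bw)_k^2 .
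\]
For the one-way model, take $\bv=(1,-1,\dots,-1)^\top$. Parts (a) and (c) then solve the extremal problem exactly.

\begin{cor}\label{cor:oneway}
Let $y_j=U+\epsilon_j$ for $j=1,\dots,n$. Suppose that $U,\epsilon_1,\dots,\epsilon_n$ are independent and log-concave, with standard deviations $\sigma_0,\sigma_1,\dots,\sigma_n$. Then
\[
\Big(\sum_{k=0}^n\sigma_k^{-1}\Big)^{-2}\ \le\ \E\Var(U\mid\by)\ \le\ \Big(\sum_{k=0}^n\sigma_k^{-2}\Big)^{-1}.
\]
The lower bound is attained when $U$ and all the $-\epsilon_j$ are shifted exponential variables. The upper bound is the MSEP of the BLUP and is attained under normality. In particular $\Eff\ge1/(n+1)$, with equality for these exponential laws when all the $\sigma_k$ are equal.
\end{cor}

For $n=1$, linear estimation of a log-concave signal in log-concave noise is therefore optimal up to the sharp factor two. Letting $\sigma_0\to\infty$ shows that every estimator of a location parameter has maximum risk at least $(\sum_{j\ge1}\sigma_j^{-1})^{-2}$ under independent log-concave errors.

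\section{Discussion}\label{sec:disc}

We have identified the log-concave distribution for which linear prediction is least efficient. With normal errors, knowing the shape of a scalar log-concave random effect can reduce the MSEP by at most about one fifth, and provably by at most one quarter. Larger gains require a distribution outside this class, such as the mixture of Section~\ref{sec:model}, or several random effects, or non-normal errors. This helps to reconcile the earlier numerical findings.

The results have three limitations. They treat the model parameters as known, and so omit the estimation error of an empirical BLUP. The bounds in Theorem~\ref{thm:crb} are not claimed to be attained when $J>0$; Table~\ref{tab} shows a small gap for normal errors. Finally, we do not treat dependent log-concave vectors. We conjecture that, for every log-concave vector in $\R^q$ with identity covariance, the total Bayes risk in normal noise of covariance $t^{-1}\mathbf I$ is at least $qM(t)$. Theorem~\ref{thm:main} proves this for independent coordinates. The general case would refine the entropy inequality of OpenAI (2026) in the way that Corollary~\ref{cor:ent} refines its scalar version.

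\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Agresti, A., Caffo, B., and Ohman-Strickland, P. (2004). Examples in which misspecification of a random effects distribution reduces efficiency, and possible remedies. \emph{Comput. Statist. Data Anal.}, 47:639--653.
\item Aras, E., Lee, K.-Y., Pananjady, A., and Courtade, T. A. (2019). A family of Bayesian Cram\'er--Rao bounds, and consequences for log-concave priors. arXiv:1902.08582.
\item Barlow, R. E. and Proschan, F. (1975). \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston.
\item Ben-Haim, Z. and Eldar, Y. C. (2009). A lower bound on the Bayesian MSE based on the optimal bias function. \emph{IEEE Trans. Inform. Theory}, 55:5179--5196.
\item Bobrovsky, B. Z., Mayer-Wolf, E., and Zakai, M. (1987). Some classes of global Cram\'er--Rao bounds. \emph{Ann. Statist.}, 15:1421--1438.
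\item Brown, L. D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. \emph{Ann. Math. Statist.}, 42:855--903.
\item Burdett, K. (1996). Truncated means and variances. \emph{Econom. Lett.}, 52:263--267.
\item Chen, Y. and Klartag, B. (2026). Digesting the proof of the sharp thin-shell inequality. Preprint.
\item Ekstr\"om, E., Karatzas, I., and Vaicenavicius, J. (2022). Bayesian sequential least-squares estimation for the drift of a Wiener process. \emph{Stochastic Process. Appl.}, 145:335--352.
\item El Karoui, N., Jeanblanc-Picqu\'e, M., and Shreve, S. E. (1998). Robustness of the Black and Scholes formula. \emph{Math. Finance}, 8:93--126.
\item Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23:532--569.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79.
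\item Guan, Q. (2024). A note on Bourgain's slicing problem. arXiv:2412.09075.
\item Guo, D., Shamai, S., and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory}, 51:1261--1282.
\item Guo, D., Wu, Y., Shamai, S., and Verd\'u, S. (2011). Estimation in Gaussian noise: properties of the minimum mean-square error. \emph{IEEE Trans. Inform. Theory}, 57:2371--2385.
\item Hajek, B. (1985). Mean stochastic comparison of diffusions. \emph{Z. Wahrsch. Verw. Gebiete}, 68:315--329.
\item Hobson, D. G. (1998). Volatility misspecification, option pricing and superreplication via coupling. \emph{Ann. Appl. Probab.}, 8:193--205.
\item Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. \emph{Pacific J. Math.}, 13:1251--1279.
\item Klartag, B. (2014). Logarithmically-concave moment measures I. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, 231--260. Springer.
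\item McCulloch, C. E. and Neuhaus, J. M. (2011a). Prediction of random effects in linear and generalized linear models under model misspecification. \emph{Biometrics}, 67:270--279.
\item McCulloch, C. E. and Neuhaus, J. M. (2011b). Misspecifying the shape of a random effects distribution: why getting it wrong may not matter. \emph{Statist. Sci.}, 26:388--402.
\item Melbourne, J., Nayar, P., and Roberto, C. (2023). Minimum entropy of a log-concave variable with fixed variance. arXiv:2309.01840.
\item OpenAI (2026). A sharp entropy bound and the simplex inequality for isotropic constants. Preprint, github.com/openai/math.
\item Robinson, G. K. (1991). That BLUP is a good thing: the estimation of random effects. \emph{Statist. Sci.}, 6:15--32.
\item Sampford, M. R. (1953). Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.}, 24:130--132.
\item Saumard, A. (2019). Weighted Poincar\'e inequalities, concentration inequalities and tail bounds related to Stein kernels in dimension one. \emph{Bernoulli}, 25:3978--4006.
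\item Zieder, I., Dytso, A., and Cardone, M. (2022). An MMSE lower bound via Poincar\'e inequality. arXiv:2205.05848.
\end{list}}

\newpage
\appendix
\def\thesection{S\arabic{section}}

\section{Proofs and Derivations}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

By scaling, assume $\sigma=1$. We write $T$ for the precision in the theorem and use $t$ as a running time. Bernstein polynomials preserve monotonicity and concavity, so we may assume that $\psi$ is a polynomial that is nondecreasing and concave on $[0,1/T]$.

\medskip\noindent\underline{Step 1: Extremal skewness.}
For $t>0$, say that a density has \emph{type $t$} if it is proportional to $\exp\{-tx^2/2-W(x)\}$, where $W:\R\to(-\infty,\infty]$ is convex and is not affine on $\R$. Put
\[
L(t,\theta)=\log\int_0^\infty e^{\theta x-tx^2/2}\,\dd x,\qquad a=L'',\qquad s=L''',
\]
where primes on functions of $(t,\theta)$ denote derivatives in $\theta$. The density proportional to $e^{\theta x-tx^2/2}1\{x>0\}$ has variance $a(t,\theta)$ and third central moment $s(t,\theta)$. We call these densities and their translates \emph{extremal}. The function $a(t,\cdot)$ is continuous, with limits $0$ at $-\infty$ and $1/t$ at $+\infty$.

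The next lemma uses the sign-change method of Karlin and Novikoff (1963). The positivity of $s$ is due to Sampford (1953).

\begin{lem}\label{lem:skew}
Let $p$ be a density of type $t$.
\begin{enumerate}
\item[(i)] The variance of $p$ is less than $1/t$.
\item[(ii)] If the variance is $a(t,\theta)$, then the third central moment of $p$ is at most $s(t,\theta)$ in absolute value. Equality requires $p$ or its reflection to be extremal.
\item[(iii)] For all $\theta$, we have $0<s(t,\theta)\le2t^{-3/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $g$ be the normal density with variance $1/t$ and the same mean as $p$. Then $p\ne g$ and $\log(p/g)$ is concave, so $\{p>g\}$ is a nonempty interval other than $\R$. If it were a half-line with endpoint $x_1$, then $(p-g)(x-x_1)$ would have one sign and integral zero, which is impossible. So the interval has finite endpoints $x_1<x_2$. The function $(p-g)(x-x_1)(x-x_2)$ is nonpositive and has negative integral, which proves (i).

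(ii) Let $g$ be the extremal density with parameter $\theta$, translated to have the mean of $p$, and let $[b,\infty)$ be its support. Suppose $p\ne g$. We have $p\ge g$ on $(-\infty,b)$. Since $\log(p/g)$ is concave on $(b,\infty)$, the set $\{x>b:p(x)>g(x)\}$ is an interval.

If this interval is empty, then $(p-g)(x-b)\le0$. If it is a half-line with endpoint $x_1\ge b$, then $(p-g)(x-b)(x-x_1)\ge0$. In either case the integral of the product vanishes, because $p$ and $g$ share their first two moments. This contradicts $p\neq g$. Hence the interval has finite endpoints $x_1<x_2$, and
\[
\int(p-g)\,x^3\,\dd x=\int(p-g)(x-b)(x-x_1)(x-x_2)\,\dd x<0,
\]
since the last integrand is nonpositive. Apply the same argument to the reflection of $p$.

(iii) Taking $p$ to be the reflection of $g$ in the last display gives $-s<s$. The argument for (ii) also applies with $t=0$ and $g$ a shifted exponential density. It shows that a log-concave density with variance $v$ has third central moment at most $2v^{3/2}$. Now use (i).
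\end{proof}

Since $a'=s>0$, the map $a(t,\cdot)$ is a diffeomorphism from $\R$ onto $(0,1/t)$. Define a smooth positive function $\kappa$ by $\kappa\{t,a(t,\theta)\}=s(t,\theta)^2$.

\medskip\noindent\underline{Step 2: The posterior variance process.}
Let $f$ be the density of $U$, let $B$ be an independent Brownian motion, and put $Y_t=tU+B_t$. Given $(Y_r)_{r\le t}$, the density of $U$ is proportional to $f(x)\exp(xY_t-tx^2/2)$. This density has type $t$. It depends only on $Y_t/t$, which is $U$ plus normal noise of variance $1/t$. Put
\[
K(t,\theta)=\log\int f(x)\,e^{\theta x-tx^2/2}\,\dd x .
\]
The posterior variance and third central moment are $V_t=K''(t,Y_t)$ and $S_t=K'''(t,Y_t)$, and $V_t$ has the law of $V_t(U)$.

Differentiation under the integral gives $\partial_tK=-\{K''+(K')^2\}/2$. With $\mathcal G=\partial_t+K'\partial_\theta+\frac12\partial_\theta^2$, two and three further derivatives in $\theta$ give
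\begin{equation}\label{eq:gen}
\mathcal GK''=-(K'')^2,\qquad\mathcal GK'''=-3K''K'''.
\end{equation}
The same identities hold with $L$ in place of $K$, including in the definition of $\mathcal G$. By the innovation theorem, $\dd Y_t=K'(t,Y_t)\,\dd t+\dd\tilde B_t$ for a Brownian motion $\tilde B$. It\^o's formula and Lemma~\ref{lem:skew} give, for $t>0$,
\begin{equation}\label{eq:sde}
\dd V_t=S_t\,\dd\tilde B_t-V_t^2\,\dd t,\qquad 0<V_t<1/t,\qquad S_t^2\le\kappa(t,V_t).
\end{equation}
If $U=\xi$, then $K(t,\theta)=L(t,\theta-1)$, so $S_t^2=\kappa(t,V_t)$ at all times.

\medskip\noindent\underline{Step 3: Concavity of the exponential value function.}
For $0<t\le T$, let $(\theta_r)_{t\le r\le T}$ solve
\[
\dd\theta_r=L'(r,\theta_r)\,\dd r+\dd B_r,\qquad\theta_t=\theta .
\]
The drift is Lipschitz in $\theta_r$ because $0<a\le1/t$. Write $a_r=a(r,\theta_r)$ and $s_r=s(r,\theta_r)$, and put $h(t,\theta)=\E\psi(a_T)$. This diffusion is the Doob transform of Brownian motion by $e^L$, so
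\[
h(t,\theta)=e^{-L(t,\theta)}\,\E\big[\psi\{a(T,\zeta)\}\,e^{L(T,\zeta)}\big],\qquad\zeta=\theta+\sqrt{T-t}\,Z .
\]
As $e^{L(T,\zeta)}\le(2\pi/T)^{1/2}e^{\zeta^2/(2T)}$, the function $h$ is smooth for $0<t<T$ and continuous up to $t=T$. It solves $\partial_th+L'h'+h''/2=0$.

Define $H$ by $H\{t,a(t,\theta)\}=h(t,\theta)$. Then $H$ is bounded, $H(T,v)=\psi(v)$, and the chain rule with \eqref{eq:gen} gives
\begin{equation}\label{eq:pde}
H_t-v^2H_v+\tfrac12\kappa H_{vv}=0\qquad(0<t<T,\ 0<v<1/t).
\end{equation}

\begin{lem}\label{lem:conc}
We have $0\le H_v\le\psi'(0)$ and $H_{vv}\le0$. If $\psi(v)=v$, then $H_{vv}<0$ throughout the domain in \eqref{eq:pde}.
\end{lem}

\begin{proof}
The derivative of $\theta_T$ with respect to its starting point is $\exp(\int_t^Ta_r\,\dd r)$, which is bounded. Hence
\[
h'(t,\theta)=\E\big\{\psi'(a_T)\,s_T\,e^{\int_t^Ta_r\dd r}\big\}.
\]
By \eqref{eq:gen}, $s_r\exp(3\int_t^ra_l\,\dd l)$ is a local martingale. It is bounded by Lemma~\ref{lem:skew}, so its mean is $s(t,\theta)$. Therefore
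\begin{equation}\label{eq:ratio}
H_v\{t,a(t,\theta)\}=\frac{h'(t,\theta)}{s(t,\theta)}=\frac{\E(\omega\Gamma)}{\E\omega},
\qquad\omega=s_T\,e^{3\int_t^Ta_r\dd r},\quad\Gamma=\psi'(a_T)\,e^{-2\int_t^Ta_r\dd r}.
\end{equation}
Since $\omega>0$ and $0\le\Gamma\le\psi'(0)$, the bounds on $H_v$ follow.

For concavity, we show that \eqref{eq:ratio} is nonincreasing in $\theta$. Run two independent copies of the diffusion from $\theta<\tilde\theta$, and mark the second copy with tildes. It suffices to prove that
\begin{equation}\label{eq:swap}
\E\{\omega\tilde\omega(\Gamma-\tilde\Gamma)\}\ge0 .
\end{equation}
On the event that the paths do not meet by time $T$, we have $a_r\le\tilde a_r$ throughout. Then $\Gamma\ge\tilde\Gamma$, because $\psi'$ is nonnegative and nonincreasing.

On the complementary event, let $\rho$ be the first meeting time. Write $\Gamma=\Gamma_1\Gamma_2$ with $\Gamma_1=\exp(-2\int_t^\rho a_r\,\dd r)$, and likewise for $\tilde\Gamma$. Then $\Gamma_1\ge\tilde\Gamma_1$. By the strong Markov property, exchanging the two paths after $\rho$ preserves their joint law. The exchange leaves $\omega\tilde\omega$, $\Gamma_1$ and $\tilde\Gamma_1$ unchanged, and it swaps $\Gamma_2$ with $\tilde\Gamma_2$. We may thus replace $\Gamma-\tilde\Gamma$ in the expectation by
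\[
\tfrac12(\Gamma_1-\tilde\Gamma_1)(\Gamma_2+\tilde\Gamma_2)\ge0 .
\]
This proves \eqref{eq:swap}.

Finally, let $\psi(v)=v$, so that $H_v>0$ by \eqref{eq:ratio}. Put $C=H_{vv}$. Differentiating \eqref{eq:pde} twice in $v$ gives
\[
C_t-2H_v-4vC-v^2C_v+\tfrac12(\kappa C)_{vv}=0 .
\]
A zero of $C\le0$ would be an interior maximum, where $C=C_t=C_v=0$ and $C_{vv}\le0$. The left side would then be negative, a contradiction.
\end{proof}

\noindent\underline{Step 4: Comparison.}
By \eqref{eq:sde}, \eqref{eq:pde} and It\^o's formula, the process $H(t,V_t)$ has drift
\[
\Delta_t=\tfrac12\{\kappa(t,V_t)-S_t^2\}\{-H_{vv}(t,V_t)\}\ge0 .
\]
Because $H$ is bounded, localization and monotone convergence give, for $0<\eta<T$,
\begin{equation}\label{eq:ito}
\E\psi(V_T)=\E H(\eta,V_\eta)+\E\int_\eta^T\Delta_t\,\dd t .
\end{equation}
Let $V^*_t$ be the posterior variance process for the prior $\xi$. It satisfies \eqref{eq:ito} with zero drift.

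As $\eta\to0$, we have $Y_\eta\to0$. Since $f$ has exponential tails, dominated convergence gives $V_\eta\to1$ almost surely. Also $\E V_\eta\le1$, so the convergence holds in $L^1$ by Scheff\'e's lemma. The same is true of $V_\eta^*$. Lemma~\ref{lem:conc} then gives
\[
|\E H(\eta,V_\eta)-\E H(\eta,V^*_\eta)|\le\psi'(0)\{\E|V_\eta-1|+\E|V^*_\eta-1|\}\to0 .
\]
Subtracting the two versions of \eqref{eq:ito}, we obtain
\[
\E\psi(V_T)-\E\psi(V_T^*)=\E\int_0^T\Delta_t\,\dd t\ \ge0 .
\]

It remains to treat equality for $\psi(v)=v$. Shifts and reflections do not change the law of $V_T$, so the stated laws give equality. Conversely, if a posterior density or its reflection is extremal, then $f$ is log-affine on a half-line and zero elsewhere. So $f$ is a shifted or reflected exponential density. For every other $f$, Lemmas~\ref{lem:skew} and~\ref{lem:conc} give $\Delta_t>0$ for all $0<t<T$, and the inequality is strict. \qed

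\subsection{Derivation of the exponential Bayes risk}\label{sec:formula}

Put $\alpha=\gamma^{-1/2}$ and $Y=\xi+\alpha Z$. Given $Y=y$, the law of $\xi$ is $\mathcal N(y-\alpha^2,\alpha^2)$ truncated to $(0,\infty)$. Its mean is $w(y)=\alpha\,m(y/\alpha-\alpha)$, and its variance is $\alpha^2w'(y)$. The density $p$ of $Y$ satisfies $p'=g-p$, where $g$ is the density of $\alpha Z$. Integration by parts gives
\[
\E w'(Y)=\E w(Y)-\E w(\alpha Z)=1-\alpha\,\E m(Z-\alpha).
\]
Multiplying by $\alpha^2$ gives \eqref{eq:M}.

\subsection{Two inequalities for the Stein kernel}\label{sec:stein}

In this section $X$ has mean zero, variance $\sigma^2$ and density $f=e^{-W}$ on a compact interval $[x_-,x_+]$, where $W$ is convex and Lipschitz. For Lipschitz $G$, put
\[
DG=W'G-G'=-(Gf)'/f .
\]
If $G$ vanishes at both endpoints, then integration by parts gives
\begin{equation}\label{eq:ibp}
\E(h\,DG)=\E(h'G)\ \text{ for Lipschitz }h,\qquad
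\E(W'DG)=\int Gf\,\dd W'\ge0\ \text{ if }G\ge0 .
\end{equation}
The Stein kernel of $X$ (see Saumard, 2019) is
\[
\tau(x)=\frac1{f(x)}\int_x^{x_+}rf(r)\,\dd r .
\]
It is Lipschitz, positive in the interior and zero at the endpoints, and $D\tau=x$. Consequently
\begin{equation}\label{eq:stein}
\tau W'=x+\tau',\qquad\E\{Xh(X)\}=\E(\tau h'),\qquad\E\tau=\sigma^2 .
\end{equation}
Inside expectations, all functions are evaluated at $X$.

We need the known fact that $\Var(X\mid X\in\mathcal J)\le\sigma^2$ for every interval $\mathcal J$ of positive probability (Burdett, 1996). Indeed, direct differentiation gives
\[
\frac{\dd}{\dd b}\Var(X\mid X>b)=\frac{f(b)}{\Pr(X>b)}\big[\Var(X\mid X>b)-\{\E(X-b\mid X>b)\}^2\big].
\]
The bracket is nonpositive, because a nonnegative log-concave variable has coefficient of variation at most one (Barlow and Proschan, 1975). The same argument applies to a subsequent truncation on the right.

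The next two lemmas are related to the estimates for moment measures of Klartag (2014) and Chen and Klartag (2026). The second-moment consequence $\E\tau^2\le2\sigma^4$ of Lemma~\ref{lem:order} is the scalar case of a bound in the latter paper. Here we need a comparison of the whole distribution.

\begin{lem}\label{lem:order}
For every continuous, nondecreasing, concave $\psi:[0,\infty)\to\R$, we have $\E\psi(\tau)\ge\E\psi(\sigma^2\xi)$.
\end{lem}

\begin{proof}
Fix $l>0$. Let $\mathcal J$ be a connected component of $\{\tau>l\}$, and put $\mu=\E(X\mid X\in\mathcal J)$. The function $G=(\tau-l)1_{\mathcal J}$ is Lipschitz and vanishes at $x_\pm$. It satisfies $DG=(x-lW')1_{\mathcal J}$ almost everywhere. Applying \eqref{eq:ibp} with $h(x)=x-\mu$ gives
\[
\E G=\Pr(X\in\mathcal J)\big\{\Var(X\mid X\in\mathcal J)-l\Cov(X,W'\mid X\in\mathcal J)\big\}\le\sigma^2\Pr(X\in\mathcal J).
\]
Here the covariance is nonnegative because $W'$ is nondecreasing. Summing over components gives
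\[
\E(\tau-l)_+\le\sigma^2\Pr(\tau>l).
\]
The left side is absolutely continuous in $l$, has derivative $-\Pr(\tau>l)$ almost everywhere, and equals $\sigma^2$ at $l=0$. Hence
\[
\E(\tau-l)_+\le\sigma^2e^{-l/\sigma^2}=\E(\sigma^2\xi-l)_+\qquad(l\ge0).
\]
Since the means agree, $\tau$ is below $\sigma^2\xi$ in the convex order.
\end{proof}

\begin{lem}\label{lem:energy}
Let $F$ be continuous and piecewise $C^2$ on $[0,\infty)$, with $F(0)=0$. Then
\[
\E\big[D\{F(\tau)\}\big]^2\le\E\int_0^\tau F'(w)^2\,\dd w .
\]
\end{lem}

\begin{proof}
Put $\chi(w)=F(w)/w$, $k(w)=\{w\chi'(w)\}^2$ and $\Xi(w)=\int_0^wk$. Below, $\chi,\chi',k$ and $\Xi$ are evaluated at $\tau$. Products with $\tau'$ are read as zero where $\tau'=0$.

We have $D\{F(\tau)\}=x\chi-\tau\chi'\tau'$. Taking $h=x\chi^2$ in \eqref{eq:stein} gives
\[
\E(X^2\chi^2)=\E(\tau\chi^2)+2\E(X\tau\chi\chi'\tau').
\]
The cross term therefore cancels when we expand the square, and
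\begin{equation}\label{eq:square}
\E\big[D\{F(\tau)\}\big]^2=\E(\tau\chi^2)+\E\{k(\tau')^2\}.
\end{equation}

Now apply the second part of \eqref{eq:ibp} to $G=\tau\Xi\ge0$, for which $DG=x\Xi-\tau k\tau'$. Using $\tau W'=x+\tau'$, we find
\[
0\le\E(XW'\Xi)-\E\{(X+\tau')k\tau'\}.
\]
The function $x\Xi$ vanishes at both endpoints, so $\E D(x\Xi)=0$. That is, $\E(XW'\Xi)=\E\Xi+\E(Xk\tau')$. Together these give $\E\{k(\tau')^2\}\le\E\Xi$.

Finally, $w\chi(w)^2+\Xi(w)=\int_0^w(F')^2$, since both sides vanish at zero and have the same derivative. Substitution in \eqref{eq:square} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crb}}\label{sec:proof2}

\underline{Step 1: Reductions.}
Both bounds are continuous and decreasing in $J$, so we may assume $J>0$. Replacing $X_k$ by $X_k/v_k$ when $v_k\ne0$, we may assume that $v_k=1$ for $k$ in a set $\mathcal S$ and $v_k=0$ otherwise. Then $\Lambda=\sum_{k\in\mathcal S}1/\sigma_k$.

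Let $Q$ be a compact box in the interior of the support of $\bX$. The MSEP is at least $\Pr(\bX\in Q)$ times the MSEP given $\bX\in Q$. Given this event, the coordinates remain independent and log-concave. The hypothesis of (a) is preserved, and that of (b) holds with $J/\Pr(\bX\in Q)$ in place of $J$. As $Q$ increases to the interior of the support, its probability tends to one and the conditional variances tend to $\sigma_k^2$.

It therefore suffices to treat the case in which each $X_k$, after centring, is as in Section~\ref{sec:stein}. Write $W_k$, $\tau_k$ and $D_k$ for the corresponding objects, and put $\mathcal D=\sum_{k\in\mathcal S}D_k$. Clipping $\hat w$ to the range of $\bc^\top\bx$ on $Q$ can only reduce its error, so we may assume that $\hat w$ is bounded.

\medskip\noindent\underline{Step 2: A weighted information inequality.}
Let $g(\bx)$ and $\nu(\bx)^2$ be the mean and variance of $\hat w$ given $\bX=\bx$, and let $b(\bx)=g(\bx)-\bc^\top\bx$. Then $\MSEP=\E\nu^2+\E b^2$.

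The statistic $\bA\bx$ is constant along lines in direction $\bv$. So $g$ is absolutely continuous on these lines, and
\[
\partial_\bv g=2\int(\hat w-g)\,p^{1/2}\,\partial_\bv p^{1/2},\qquad|\partial_\bv g|\le I^{1/2}\nu .
\]
Let $G$ be Lipschitz on $Q$ and vanish whenever some $x_k$ with $k\in\mathcal S$ is at an endpoint. Integration by parts along the same lines gives $\E(G\,\partial_\bv b)=\E(b\,\mathcal DG)$. Hence
\[
\bc^\top\bv\;\E G=\E(G\,\partial_\bv g)-\E(b\,\mathcal DG),
\]
and the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:vt}
\MSEP\ \ge\ (\bc^\top\bv)^2\,\frac{(\E G)^2}{\E(IG^2)+\E(\mathcal DG)^2}.
\end{equation}

\noindent\underline{Step 3: The weight.}
Put
\[
R=\min_{k\in\mathcal S}\tau_k(X_k)/\sigma_k,\qquad G=F(R),
\]
with $F$ as in Lemma~\ref{lem:energy}. Let $\psi$ be continuous, nondecreasing and concave. Then $\psi(\min_kr_k)$ is nondecreasing and concave in each $r_k$. Apply Lemma~\ref{lem:order} to one coordinate at a time. Since $\min_{k\in\mathcal S}\sigma_k\xi_k$ is exponential with rate $\Lambda$, we obtain
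\begin{equation}\label{eq:min}
\E\psi(R)\ge\E\psi(\xi/\Lambda).
\end{equation}

For distinct $j,k\in\mathcal S$, we claim that
\[
\E(D_jG\,D_kG)=\E(\partial_jG\,\partial_kG)=0 .
\]
Condition on the coordinates outside $\mathcal S$. For smooth compactly supported $G$, the first equality follows from two integrations by parts, because $\partial_j$ commutes with $D_k$. It extends to Lipschitz $G$ vanishing on the boundary by approximation in $H^1_0$, since the $W_k'$ are bounded.

For the second equality, note that, up to a null set, $\partial_jG\,\partial_kG\neq0$ requires both $\tau_j/\sigma_j=\tau_k/\sigma_k$ and $\tau_j'\ne0$. A Lipschitz function has derivative zero almost everywhere on each of its level sets. By independence, this event has probability zero.

Now fix $k\in\mathcal S$ and condition on the other coordinates. Let $R_k$ be the minimum over the other indices, with $R_k=\infty$ if there are none. Lemma~\ref{lem:energy}, applied to $w\mapsto F\{\min(w/\sigma_k,R_k)\}$, gives
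\[
\E(D_kG)^2\le\sigma_k^{-1}\,\E\int_0^RF'(w)^2\,\dd w .
\]
Summing over $k$, we obtain
\begin{equation}\label{eq:energy}
\E(\mathcal DG)^2\le\Lambda\,\E\int_0^RF'(w)^2\,\dd w .
\end{equation}

\noindent\underline{Step 4: Part (a).}
Let $r>0$ solve $r^2+\Lambda r=J$, and take $F(w)=(1-e^{-rw})/J$. Use the inequality $x^2/y\ge2x-y$ in \eqref{eq:vt}, together with $I\le J$ and \eqref{eq:energy}. This gives $\MSEP\ge(\bc^\top\bv)^2\,\E\Theta(R)$, where
\[
\Theta(w)=2F(w)-JF(w)^2-\Lambda\int_0^w(F')^2=\frac{r(2r+\Lambda)}{2J^2}\,(1-e^{-2rw}).
\]
The function $\Theta$ is increasing and concave, so \eqref{eq:min} gives
\[
\E\Theta(R)\ge\frac{r(2r+\Lambda)}{2J^2}\cdot\frac{2r}{2r+\Lambda}=\frac{r^2}{J^2}=\frac1{(r+\Lambda)^2}.
\]
Since $2(r+\Lambda)=\Lambda+\sqrt{\Lambda^2+4J}$, this is the first bound in (a). The second follows from
\[
\Lambda^2+J=\Lambda^2+\Lambda r+r^2\ge\tfrac34(r+\Lambda)^2 .
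\]

\noindent\underline{Step 5: Part (b).}
Take $F(w)=\min(w,l)$ with $l=J^{-1/2}$, and put $\mu=\E G$. By \eqref{eq:min},
\[
\mu\ge\frac{1-e^{-\Lambda l}}{\Lambda}\ge\frac l{1+\Lambda l}=\frac1{\sqrt J+\Lambda}.
\]
Also $\E(IG^2)\le Jl^2=1$, and \eqref{eq:energy} gives $\E(\mathcal DG)^2\le\Lambda\mu$. The fraction in \eqref{eq:vt} is therefore at least
\[
\frac1{\mu^{-2}+\Lambda\mu^{-1}}\ge\frac1{(\sqrt J+\Lambda)(\sqrt J+2\Lambda)} .
\]

\noindent\underline{Step 6: Part (c).}
Return to the original coordinates. Given $\bA\bX$, the vector $\bX$ lies on a line $\{\bx+h\bv:h\in\R\}$. Each coordinate with $v_k\ne0$ imposes a lower bound on $h$ and contributes a factor $e^{-|v_k|h/\sigma_k}$ to its conditional density. The other coordinates contribute constants. Thus $h$ is a shifted exponential variable with rate $\Lambda$, and
\[
\Var(\bc^\top\bX\mid\bA\bX)=(\bc^\top\bv)^2/\Lambda^2 ,
\]
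which is the first bound in (a) with $J=0$. \qed

\end{document}
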